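\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[colorlinks, allcolors = blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{im}

\title{Rational Symmetroids and Surfaces with Multiple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M12, 14J26, 14J70, 14E07}
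\keywords{Rational surfaces, determinantal varieties, multiple points, Cremona transformations}

\begin{document}

\begin{abstract}
We classify the surfaces of large degree in projective 3-space that have ordinary multiple points and are not of general type. Apart from cones, monoids and certain elliptic surfaces, they are all rational symmetroids, and they belong to a single irreducible family in each degree.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A complex surface $S \subset \PP^3$ of degree $d$ is a \emph{symmetroid} if its equation is the determinant of a matrix
\begin{align*}
    A(x) \coloneqq A_0x_0 + A_1x_1 + A_2x_2 + A_3x_3,
\end{align*}
with $A_0, \ldots, A_3$ symmetric of size $d$. The \emph{corank} of a point $p$ is the corank of $A(p)$. It never exceeds the multiplicity of $S$ at $p$. A surface with a point of multiplicity $d - 1$ is a \emph{monoid}. Birational terms always refer to a resolution of singularities.

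Noether showed that a normal quartic surface can only be rational if it is a monoid or has an elliptic double point \cite{Noe89}. Hels{\o} determined which of the rational quartics occur as symmetroids \cite{Hel17}. For higher degrees, the closest work that we know of is by Endra{\ss}, Persson and Stevens \cite{EPS03}. They study surfaces with ordinary triple points and classify those of degree at most six.

We take up both Noether's and Hels{\o}'s question for points of arbitrary multiplicity. It turns out that in large degree the two questions nearly coincide: rationality tends to force a surface to be a symmetroid.

Let $S \subset \PP^3$ be a normal surface. Let $\St$ be its strict transform in the blow-up of $\PP^3$ at the points where $S$ has multiplicity at least $3$. We call $S$ \emph{tame} if $\St$ is normal and its singularities have geometric genus at most $1$. Those of genus $0$ are the rational double points, and we call those of genus $1$ \emph{elliptic points}. A surface whose singularities are ordinary multiple points, rational double points and tacnodes is tame. So is every normal rational quartic.

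We write $R_d$ for the following list of eight multiplicities:
\begin{align*}
    R_{2m+1} &\coloneqq (m+1,\ m+1,\ m+1,\ m+1,\ m,\ m,\ m,\ m), \\
    R_{2m} &\coloneqq (m+1,\ m,\ m,\ m,\ m,\ m,\ m,\ m-1).
\end{align*}
Our main result is:

\begin{theorem}
    \label{thm:main}
    A tame surface $S \subset \PP^3$ of degree $d \geqslant 300$ fails to be of general type if and only if one of the following holds:
    \begin{enumerate}
        \item $S$ is a cone,
        \item $S$ is a monoid,
        \item $S$ has eight points of multiplicity $d/2$,
        \item $S$ has eight points with multiplicities $R_d$.
    \end{enumerate}
    In case $(3)$, the surface has a genus one fibration, and no other point has multiplicity greater than $3$.

    In case $(4)$, the surface is a rational symmetroid. The corank equals the multiplicity at the eight points, and all other singularities are rational double points. A sequence of $\lfloor d/2 \rfloor$ standard Cremona transformations takes $S$ to a plane. These surfaces exist for every $d$ and form an irreducible family of dimension $23$.
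\end{theorem}

\begin{corollary}
    \label{cor:rational}
    A tame rational surface of odd degree $d \geqslant 300$ is a monoid or a symmetroid. The same holds in even degree, except possibly for surfaces in case $(3)$ where the triple points of $S$ and the elliptic points of $\St$ number exactly $d/2 - 1$.
\end{corollary}

\noindent
For symmetroids whose multiple points are accounted for by their corank, we can remove both the bound on the degree and the exception. This is Theorem~\ref{thm:symmetroids}.

\begin{remark}
    The bound $300$ is chosen to keep the estimates short. Some bound is needed, as the quintics with five and the sextics with ten triple points in \cite{EPS03} show. We do not classify all tame surfaces below the bound, and we do not know whether the exception in Corollary~\ref{cor:rational} occurs. Tameness cannot be dropped, by Example~\ref{ex:not-tame}.
\end{remark}

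\noindent
Several of the ingredients are classical. The vectors $(d; R_d)$ are roots of the affine root system of type $E_7$, whose Weyl group acts on octads of points in $\PP^3$ by Cremona transformations. The corresponding surfaces belong to Coble's theory of discriminantal conditions \cite{Cob29, DO88}. Our estimates are modelled on Noether's inequality for plane Cremona maps. What is new, as far as we know, is that these surfaces are the only possibilities and that all of them are symmetroids.

\section{Linear Systems of Quadrics and Cremona Transformations}

\noindent
We begin with two consequences of B{\'e}zout's theorem.

\begin{lemma}
    \label{lem:bezout}
    Let $S$ be an irreducible surface of degree $d \geqslant 2$, with multiplicities $m_i$ at distinct points $p_i$.
    \begin{enumerate}
        \item If $S$ is not singular along the irreducible curve $\Gamma$, then
        \begin{align*}
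            \sum (m_i - 1) \mult_{p_i} \Gamma \leqslant (d - 1) \deg \Gamma.
        \end{align*}
        In particular, $m_1 + m_2 \leqslant d + 1$ if $S$ is normal.
        \item If $p_1, \ldots, p_4$ are coplanar and no three of them are collinear, then $m_1 + m_2 + m_3 + m_4 \leqslant 2d$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (1), intersect $\Gamma$ with a first polar of $S$ that does not contain it. For (2), intersect $S$ with a general conic through the four points.
\end{proof}

\noindent
Given four non-coplanar points, choose coordinates in which they are the vertices of the coordinate tetrahedron. The \emph{standard Cremona transformation} with these centres is $\sigma(x) \coloneqq [x_0^{-1} : x_1^{-1} : x_2^{-1} : x_3^{-1}]$. It is an automorphism of the \emph{torus}, by which we mean the complement of the four faces.

Let $S = \V(F)$ be an irreducible surface of degree $d$ that meets the torus, with multiplicities $m_0, \ldots, m_3$ at the vertices. Then $F$ has degree $r_i \coloneqq d - m_i$ in $x_i$. Hence $\sigma(S)$ is defined by
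\begin{align*}
    F' \coloneqq x_0^{r_0} x_1^{r_1} x_2^{r_2} x_3^{r_3} \, F\big(x_0^{-1}, \ldots, x_3^{-1}\big).
\end{align*}
Its degree and its multiplicities at the vertices are
\begin{align}
    \label{eq:cremona}
    d' = 3d - (m_0 + m_1 + m_2 + m_3), \qquad m_i' = d' - d + m_i.
\end{align}

The next lemma is a form of the duality for configuration polynomials; compare \cite{DSW21}. For quartic symmetroids, it goes back to Coble \cite{Cob29}.

\begin{lemma}
    \label{lem:cremona-symmetroid}
    Suppose that $S$ is a symmetroid whose corank equals its multiplicity at each vertex. Then so is $\sigma(S)$, and $\sigma$ preserves the corank of every point of the torus.
\end{lemma}

\begin{proof}
    The matrix $A_i$ has rank $r_i$, so $A_i = B_i^T B_i$ for an $(r_i \times d)$-matrix $B_i$. Stack the $B_i$ to a matrix $B$. Let $\Delta(x)$ be the diagonal matrix in which $x_i$ is repeated $r_i$ times. Then $A(x) = B^T \Delta(x) B$, and $B$ has rank $d$.

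    Let the columns of $B'$ be a basis for $\ker B^T$, and put $A'(x) \coloneqq B'^T \Delta(x) B'$. This is a symmetric matrix of size $\sum r_i - d = d'$. Complementary maximal minors of $B$ and $B'$ agree up to sign and a common non-zero factor. By the Cauchy--Binet formula, $\det A'$ is therefore a non-zero multiple of $F'$. The coefficient of $x_i$ in $A'$ has rank at most $r_i$. So the corank of the $i$th vertex is at least $m_i'$, and hence equal to it.

    Finally, $\ker B'^T = \im B$. For $x$ in the torus, both $\ker A'(x)$ and $\ker A(\sigma(x))$ are thus isomorphic to $\Delta(x)(\ker B^T) \cap \im B$.
\end{proof}

\begin{lemma}
    \label{lem:five-points}
    Let $S$ be a normal surface of degree $2m - 1$ with five points of multiplicity $m \geqslant 3$. Then every other point has multiplicity at most $m - 2$.
\end{lemma}

\begin{proof}
    Call the five points $p_1, \ldots, p_5$, and let $q$ be another point, of multiplicity $c \geqslant 2$. By Lemma~\ref{lem:bezout}, no three of the six points are collinear and no four of the $p_i$ are coplanar. If $q$ is coplanar with three of the $p_i$, the same lemma gives $3m + c \leqslant 4m - 2$.

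    Otherwise, apply $\sigma$ with centres $p_1, \ldots, p_4$. The surface $\sigma(S)$ has degree $2m - 3$, and its singularities in the torus are isolated. Lemma~\ref{lem:bezout} applied to the line through $\sigma(p_5)$ and $\sigma(q)$ gives $m + c \leqslant 2m - 2$.
\end{proof}

\noindent
We say that eight distinct points $p_1, \ldots, p_8$ are \emph{admissible} if
\begin{align}
    \label{eq:admissible}
    \sum \mult_{p_i} \Gamma \leqslant 2 \deg \Gamma
\end{align}
for every irreducible curve $\Gamma \subset \PP^3$. Equivalently, the class of the quadrics through the points is nef on the blow-up. Applied to lines and conics, \eqref{eq:admissible} shows that no three of the points are collinear and no five are coplanar.

\begin{lemma}
    \label{lem:large-admissible}
    Eight points of multiplicity greater than $(4d + 5)/9$ on a normal surface of degree $d \geqslant 2$ are admissible.
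\end{lemma}

\begin{proof}
    Lemma~\ref{lem:bezout} gives $\sum \mult_{p_i} \Gamma < \frac{9}{4} \deg \Gamma$. This proves \eqref{eq:admissible} when $\deg \Gamma \leqslant 4$. In particular, no three points are collinear and no five are coplanar.

    Choose two independent quadrics through the points. If they had a plane in common, the points outside that plane would be collinear, and there are at least four of them. So the quadrics meet in a curve of degree $4$. A curve violating \eqref{eq:admissible} lies on both quadrics. It thus has degree at most $4$, which is impossible.
\end{proof}

\begin{lemma}
    \label{lem:cremona-admissible}
    Let $p_1, \ldots, p_8$ be admissible. Suppose that $p_1, \ldots, p_4$ are the vertices and that $p_5, \ldots, p_8$ lie in the torus. Then $p_1, \ldots, p_4, \sigma(p_5), \ldots, \sigma(p_8)$ are admissible.
\end{lemma}

\begin{proof}
    The quadrics $x_ix_j$ with $i < j$ cut out the four vertices scheme-theoretically. They define a map $\varphi \colon \PP^3 \dashrightarrow \PP^5$ that embeds the torus. The maps $\varphi$ and $\varphi \circ \sigma$ differ by a permutation of the coordinates of $\PP^5$. For a curve $\Gamma$ meeting the torus, the number
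    \begin{align*}
        2 \deg \Gamma - \sum_{i = 1}^{4} \mult_{p_i} \Gamma = \deg \varphi(\Gamma)
    \end{align*}
    is therefore unchanged by $\sigma$. So are the multiplicities at points of the torus. A curve that does not meet the torus avoids the last four points, and \eqref{eq:admissible} follows by intersecting it with a general quadric through the vertices.
\end{proof}

\section{Surfaces That Are Not of General Type}

\noindent
In this section we show that the four cases of Theorem~\ref{thm:main} are the only ones.

Let $S$ be a tame surface of degree $d \geqslant 5$. Let $p_1, p_2, \ldots$ be its points of multiplicity $m_1 \geqslant m_2 \geqslant \cdots \geqslant 3$, and let $X$ be the minimal resolution of $\St$. Write $H$ and $E_i$ for the pullbacks to $X$ of a plane and of the exceptional divisor over $p_i$. These classes are orthogonal, with $H^2 = d$ and $E_i^2 = -m_i$.

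By Laufer \cite{Lau77}, an elliptic point of a hypersurface contributes $-Z$ to the canonical class of the minimal resolution, where $Z$ is the fundamental cycle, and $1 \leqslant -Z^2 \leqslant 3$. Suppose that $\St$ has $e$ elliptic points. Adjunction gives
\begin{align*}
    K_X = (d - 4)H - \sum (m_i - 2)E_i - \sum_{l = 1}^{e} Z_l.
\end{align*}
The $Z_l$ are orthogonal to $H$ and the $E_i$. We obtain
\begin{align}
    \label{eq:K2}
    K_X^2 &= d(d - 4)^2 - \sum m_i(m_i - 2)^2 + \sum Z_l^2, \\
    \label{eq:chi}
    \chi(\OO_X) &= 1 + \binom{d - 1}{3} - \sum \binom{m_i}{3} - e.
\end{align}
For the rest of the section, we append $e$ entries equal to $3$ to the list of the $m_i$.

\begin{lemma}
    \label{lem:inequalities}
    If $S$ is not of general type, then
    \begin{align}
        \label{eq:cubic}
        \sum m_i(m_i - 2)^2 &\geqslant d(d - 4)^2, \\
        \label{eq:quadratic}
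        \sum m_i(m_i - 2) &\leqslant d(2d - 5).
    \end{align}
\end{lemma}

\begin{proof}
    We claim that $K_X^2 \leqslant 0$ and $K_X^2 \leqslant 6\chi(\OO_X)$. If $X$ has Kodaira dimension $0$ or $1$, then $K_X^2 \leqslant 0 \leqslant \chi(\OO_X)$. If $X$ is ruled and irrational, then $K_X^2 \leqslant 8\chi(\OO_X) \leqslant 0$. If $X$ is rational, then $\chi(\OO_X) = 1$ and $h^0(-K_X) \geqslant K_X^2 + 1$. Since $H$ is nef and $K_X \cdot H > 0$, this forces $K_X^2 < 0$. The claim follows.

    Now \eqref{eq:cubic} follows from \eqref{eq:K2}, because $-Z_l^2 \leqslant 3$. By \eqref{eq:K2} and \eqref{eq:chi}, the number $K_X^2 - 6\chi(\OO_X) + d(2d - 5)$ is a sum of local terms. The point $p_i$ contributes $m_i(m_i - 2)$, and an elliptic point contributes $6 + Z_l^2 \geqslant 3$. This gives \eqref{eq:quadratic}.
\end{proof}

\noindent
From now on in this section, assume that $d \geqslant 300$, that $S$ is not of general type, and that $S$ is neither a cone nor a monoid. Thus $m_1 \leqslant d - 2$.

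Let $0 \leqslant t \leqslant d - 3$ and put $k \coloneqq (d + 1 - t)/2$. Subtracting $k - 2$ times \eqref{eq:quadratic} from \eqref{eq:cubic} gives
\begin{align}
    \label{eq:combined}
    \sum m_i(m_i - 2)(m_i - k) \geqslant \frac{d}{2}\big((2d - 5)t - 5d + 17\big).
\end{align}

\begin{lemma}
    \label{lem:largest}
    We have $m_1 \leqslant d/2 + 2$.
\end{lemma}

\begin{proof}
    Assume otherwise. Then $t \coloneqq 2m_1 - d - 1$ satisfies $4 \leqslant t \leqslant d - 5$, and $k = d + 1 - m_1 \geqslant 3$. By Lemma~\ref{lem:bezout}, $m_i \leqslant k$ for $i \geqslant 2$. Keeping only the first term in \eqref{eq:combined}, we get $g(t) \geqslant 0$, where
    \begin{align*}
        g(t) \coloneqq t\big((d - 1 + t)^2 - 4\big) - 2d\big((2d - 5)t - 5d + 17\big).
    \end{align*}
    But $g$ is convex for $t \geqslant 0$, and both
    \begin{align*}
        g(4) = -2d^2 + 30d + 20 \qquad \text{and} \qquad g(d - 5) = -4(d^2 - 17d + 40)
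    \end{align*}
    are negative.
\end{proof}

\noindent
Put $\delta_i \coloneqq (d + 1)/2 - m_i$. Call $m_i$ \emph{large} if $m_i > d/2 - 15$, and \emph{small} if $m_i < d/5 + 2$.

\begin{lemma}
    \label{lem:eight-large}
    Exactly eight of the $m_i$ are large, and $\delta_1 + \cdots + \delta_8 < 16$.
\end{lemma}

\begin{proof}
    For $t = 0$, inequality \eqref{eq:combined} reads $\sum m_i(m_i - 2)\delta_i \leqslant d(5d - 17)/2$. Only the first term can be negative. By Lemma~\ref{lem:largest}, it is at least $-\frac{3}{8}d(d + 4)$. Hence
    \begin{align}
        \label{eq:budget}
        \sum_{\delta_i > 0} m_i(m_i - 2)\delta_i < 3d^2.
    \end{align}

    The function $m(m - 2)\big((d + 1)/2 - m\big)$ is log-concave for $d/5 + 2 \leqslant m \leqslant d/2 - 15$. At the left endpoint, it exceeds $d^2(3d - 15)/250 > 3d^2$. At the right endpoint, we have $m(m - 2) > 0.199d^2$, so the function exceeds $15.5 \cdot 0.199d^2 > 3d^2$. By \eqref{eq:budget}, every $m_i$ is therefore large or small. It also follows from \eqref{eq:budget} that the sum of $\delta_i$ over any set of large entries is less than $3/0.199 < 16$.

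    Suppose that there are nine large entries. Their values of $m_i - 2$ add up to more than $9(d - 3)/2 - 16 > 4.4d$. Their values of $m_i(m_i - 2)$ then add up to more than $(4.4d)^2/9 > 2d^2$. This contradicts \eqref{eq:quadratic}.

    Suppose that there are at most seven. A small entry satisfies $m_i - 2 < \delta_i$. So \eqref{eq:budget} and Lemma~\ref{lem:largest} give
    \begin{align*}
        \sum m_i(m_i - 2)^2 < 7(d/2 + 2)^3 + 3d^2 < 0.93d^3 < d(d - 4)^2.
    \end{align*}
    This contradicts \eqref{eq:cubic}.
\end{proof}

\noindent
Put $\eps_i \coloneqq m_i - d/2$ for $i = 1, \ldots, 8$. We know that $\eps_1 \leqslant 2$ and $\eps_1 + \eps_2 \leqslant 1$.

\begin{lemma}
    \label{lem:sum}
    We have $\eps_1 + \cdots + \eps_8 = 0$.
\end{lemma}

\begin{proof}
    Put $j \coloneqq -\sum \eps_i = 4d - (m_1 + \cdots + m_8)$. Since $d/2 - 15 \geqslant (4d + 5)/9$, the points $p_1, \ldots, p_8$ are admissible by Lemma~\ref{lem:large-admissible}. So $2H - (E_1 + \cdots + E_8)$ is nef, and its square $j$ is non-negative. By Lemma~\ref{lem:eight-large}, $j = \delta_1 + \cdots + \delta_8 - 4 \leqslant 11$.

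    Expanding around $d/2$, we find
    \begin{align*}
        \sum_{i \leqslant 8} m_i(m_i - 2) &= 2d(d - 4) - (d - 2)j + \sum \eps_i^2, \\
        \sum_{i \leqslant 8} m_i(m_i - 2)^2 &= d(d - 4)^2 - \big(\tfrac{3}{4}d^2 - 4d + 4\big)j + \sum \big(\tfrac{3}{2}d - 4 + \eps_i\big)\eps_i^2.
    \end{align*}
    The first identity and \eqref{eq:quadratic} give $\sum_{i > 8} m_i(m_i - 2) \leqslant (j + 3)d$. It follows that
    \begin{align*}
        \sum_{i > 8} m_i(m_i - 2)^2 \leqslant \big((j + 3)d\big)^{3/2}.
    \end{align*}

    Either all $\eps_i$ are at most $1/2$, or $\eps_1$ is the only positive one. In both cases the positive $\eps_i$ add up to at most $4$. Hence $\sum \eps_i^2 \leqslant 16 + (j + 4)^2$. The second identity and \eqref{eq:cubic} now yield
    \begin{align*}
        \big(\tfrac{3}{4}d - 4\big)j \leqslant \tfrac{3}{2}\big(16 + (j + 4)^2\big) + (j + 3)^{3/2}\sqrt{d}.
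    \end{align*}
    For $d \geqslant 300$, this fails when $j = 1$ and when $j = 11$. The right-hand side is convex in $j$, so it also fails in between. Thus $j = 0$.
\end{proof}

\begin{proposition}
    \label{prop:list}
    Either $m_1 = \cdots = m_8 = d/2$, or $(m_1, \ldots, m_8) = R_d$.
\end{proposition}

\begin{proof}
    We have $0 = \sum \eps_i \leqslant \eps_1 + 7(1 - \eps_1)$, so $\eps_1 \leqslant 1$. If $d$ is even, the $\eps_i$ are integers. They are then all zero or equal to $(1, 0, \ldots, 0, -1)$.

    If $d$ is odd, each $\eps_i$ is either $1/2$ or at most $-1/2$. So at least four of them equal $1/2$. If five did, the other three would be at most $-3/2$ by Lemma~\ref{lem:five-points}, and the sum would be negative. Hence four equal $1/2$ and four equal $-1/2$.
\end{proof}

\section{Surfaces with Eight Points of Equal Multiplicity}

\noindent
Let $S$ be a tame surface of degree $d \geqslant 7$ with eight admissible points, whose multiplicities are either all equal to $d/2$ or given by $R_d$. Put $D \coloneqq 2H - (E_1 + \cdots + E_8)$. Then $D$ is nef on $X$, and
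\begin{align*}
    D^2 = 0, \qquad K_X \cdot D = -\sum_{i \leqslant 8} (m_i - d/2)^2.
\end{align*}
So $K_X \cdot D$ is $0$ in the first case and $-2$ in the second. A direct calculation gives
\begin{align}
    \label{eq:chi-eight}
    1 + \binom{d - 1}{3} - \sum_{i \leqslant 8} \binom{m_i}{3} =
    \begin{cases}
        d/2 & \text{in the first case,} \\
        1 & \text{in the second case.}
    \end{cases}
\end{align}
Let $q_1$ and $q_2$ be independent quadratic forms vanishing at the eight points.

\begin{lemma}
    \label{lem:fibration}
    There is a fibration of $X$ over a curve, with connected general fibre $\Phi$, such that $D$ is numerically equivalent to $a\Phi$ for some $a \geqslant 1$. If the multiplicities are $R_d$, then every section of $kD$ is a form of degree $k$ in $q_1$ and $q_2$.
\end{lemma}

\begin{proof}
    Let $M$ and $N$ be the moving and the fixed part of the pencil that $q_1$ and $q_2$ span in $|D|$. Since $D$ and $M$ are nef and $D^2 = 0$, we get $M^2 = M \cdot N = N^2 = 0$. Thus the moving part defines a morphism $X \to \PP^1$. Its Stein factorisation gives $M \equiv b\Phi$ for an integer $b \geqslant 1$. By Zariski's lemma, $N \equiv c\Phi$ for some $c \geqslant 0$.

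    If the multiplicities are $R_d$, then $(b + c)\,K_X \cdot \Phi = -2$. Since $K_X \cdot \Phi$ is an even integer, $b = 1$ and $c = 0$. So $[q_1 : q_2]$ is a morphism with connected fibres, and $D$ is the pullback of a point.
\end{proof}

\begin{proposition}
    \label{prop:elliptic}
    If the eight multiplicities equal $d/2$, then $X$ has a genus one fibration, and no other point of $S$ has multiplicity greater than $3$.
\end{proposition}

\begin{proof}
    We have $K_X \cdot \Phi = 0$, so $\Phi$ has genus one. For $i > 8$, the divisor $E_i$ is contained in fibres, because $D \cdot E_i = 0$.

    Write $E_i = V + \sum a_l \Gamma_l$, where $V$ is pulled back from the relatively minimal model, the $\Gamma_l$ are the total transforms of the exceptional curves, and $a_l \in \Z$. Since $V$ is supported on fibres, $V^2 \leqslant 0$ and $K_X \cdot V = 0$. Hence
    \begin{align*}
        m_i(m_i - 3) = E_i^2 + K_X \cdot E_i = V^2 - \sum a_l(a_l + 1) \leqslant 0,
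    \end{align*}
    as claimed.
\end{proof}

\section{Surfaces with Eight Points of Unequal Multiplicity}

\noindent
We show that the surfaces with multiplicities $R_d$ are symmetroids. Then we construct them and count their parameters.

By \eqref{eq:cremona}, the transformation centred at the four points of highest multiplicity changes both $R_{2m+1}$ and $R_{2m}$ into $R_{2m-1}$. This requires that the centres are not coplanar and that the other four points lie in the torus. In odd degree, the requirement is always met.

\begin{proposition}
    \label{prop:odd}
    Let $S$ be an irreducible surface of degree $2m + 1$ with multiplicities $R_{2m+1}$ at eight admissible points. Then $m$ standard Cremona transformations take $S$ to a plane. Moreover, $S$ is a symmetroid whose corank equals its multiplicity at the eight points.
\end{proposition}

\begin{proof}
    For $m = 0$, the surface is a plane and the matrix has size $1$. Let $m \geqslant 1$. By Lemma~\ref{lem:bezout}, three points of multiplicity $m + 1$ are not coplanar with any fourth of the eight points, since $4m + 3 > 2(2m + 1)$. We may therefore apply $\sigma$ centred at the points of multiplicity $m + 1$, and the other four points lie in the torus.

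    The surface $\sigma(S)$ has multiplicities $R_{2m-1}$ at eight points, which are admissible by Lemma~\ref{lem:cremona-admissible}. By induction, the proposition holds for $\sigma(S)$. Applying Lemma~\ref{lem:cremona-symmetroid} to $\sigma(S)$ proves it for $S$.
\end{proof}

\noindent
In even degree, the centres have to be chosen with care:

\begin{proposition}
    \label{prop:even}
    The same conclusions hold for a tame surface $S$ of degree $2m \geqslant 8$ with multiplicities $R_{2m}$ at eight admissible points.
\end{proposition}

\begin{proof}
    Label the points $0, 1, \ldots, 7$, where $0$ has multiplicity $m + 1$ and $7$ has multiplicity $m - 1$. We need a triple $T \subset \{1, \ldots, 6\}$ such that $\{0\} \cup T$ spans a tetrahedron with none of the other points on its faces. Then Proposition~\ref{prop:odd} and Lemmas~\ref{lem:cremona-symmetroid} and~\ref{lem:cremona-admissible} finish the proof.

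    By Lemma~\ref{lem:bezout}, the point $0$ is not coplanar with three of the points $1, \ldots, 6$. We record the remaining coplanar quadruples in three families of subsets of $\{1, \ldots, 6\}$:
    \begin{itemize}
        \item $\mathcal{A}$ consists of the pairs whose complement in $\{1, \ldots, 6\}$ is coplanar,
        \item $\mathcal{B}$ consists of the pairs that are coplanar with $0$ and $7$,
        \item $\mathcal{C}$ consists of the triples that are coplanar with $7$.
    \end{itemize}
    Two coplanar quadruples share at most two points, by admissibility. So $\mathcal{A}$ and $\mathcal{B}$ are matchings, and two triples in $\mathcal{C}$ share at most one point.

    Call a triple \emph{good} if it meets every pair in $\mathcal{A}$ and contains no pair in $\mathcal{B}$. We want a good triple outside $\mathcal{C}$. It suffices to find two good triples that share two points.

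    Extend $\mathcal{A}$ and $\mathcal{B}$ to perfect matchings. Suppose first that the extensions have a pair in common, say $56$. The remaining pairs form a bipartite graph on $\{1, 2, 3, 4\}$. If $ij$ is one side of it, then $ij5$ and $ij6$ are good.

    Otherwise, the extensions form a hexagon. We may assume that $\mathcal{A} \subseteq \{12, 34, 56\}$ and $\mathcal{B} \subseteq \{23, 45, 61\}$. If $12 \notin \mathcal{A}$, then $135$ and $356$ are good. If $23 \notin \mathcal{B}$, then $135$ and $235$ are good. By symmetry, it only remains to exclude the case where both inclusions are equalities.

    In that case, the union of the six planes
    \begin{align*}
        3456, \quad 1256, \quad 1234, \quad 0723, \quad 0745, \quad 0761
    \end{align*}
    is triple at all eight points. Its equation $P$ gives a section of $3D$. By Lemma~\ref{lem:fibration}, $P$ agrees on $S$ with a cubic form in $q_1$ and $q_2$. Since $\deg S > 6$, the two are equal as polynomials. So the six planes pair off into three quadrics through the eight points. But the partner of $1234$ would have to contain $0$, $5$, $6$ and $7$, and none of the planes does.
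\end{proof}

\noindent
Running the transformations backwards from a plane produces symmetroids of every degree. We must check that their singularities remain isolated.

\begin{proposition}
    \label{prop:existence}
    For every $d \geqslant 4$, there is a tame rational symmetroid $S$ of degree $d$ with eight points whose multiplicities and coranks are $R_d$, and such that $\St$ has at most rational double points.
\end{proposition}

\begin{proof}
    Consider an irreducible surface of degree $d$ with multiplicities $(m_i) = R_d$ at $p_1, \ldots, p_8$. Call it \emph{generic} if the points lie on a smooth elliptic quartic curve $C$, with hyperplane class $\eta$, such that the relations $a\eta \sim \sum b_ip_i$ on $C$ are precisely the integer multiples of $d\eta \sim \sum m_ip_i$.

    There is a generic plane. Take seven very general points on $C$, and add the fourth point in which $C$ meets the plane through three of them. We pass from $R_{2m-1}$ to $R_{2m+1}$ by centring $\sigma$ at the four points of multiplicity $m - 1$. For $m \geqslant 2$, we pass to $R_{2m}$ by using three of these and one point of multiplicity $m$.

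    These steps are defined for generic surfaces and preserve genericity. To see this, number the centres $p_1, \ldots, p_4$. By genericity, they are not coplanar and the other points lie in the torus. Let $p_i'$ be the residual intersection of $C$ with the face opposite to $p_i$. The points $p_1, \ldots, p_4, p_1', \ldots, p_4'$ are distinct, again by genericity. On $C$, the map $\sigma$ is given by the four divisors $p_i + \sum_{l \neq i} p_l'$. So it embeds $C$ as a quartic curve with hyperplane class $\eta' = 3\eta - 2(p_1 + \cdots + p_4)$, and it sends the $p_i'$ to the vertices. The substitution
    \begin{align*}
        \eta' = 3\eta - 2(p_1 + \cdots + p_4), \qquad p_i' = \eta + p_i - (p_1 + \cdots + p_4)
    \end{align*}
    is an involution of the free abelian group on $\eta, p_1, \ldots, p_8$. It transforms the generating relation according to \eqref{eq:cremona}. Thus $\sigma(S)$ is generic.

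    By Lemma~\ref{lem:cremona-symmetroid}, we obtain a generic rational symmetroid $S$ of degree $d$ with the required coranks. Let $S'$ be its strict transform in the blow-up of all eight points. We claim that $S'$ is normal.

    A quadric containing $C$ is smooth along $C$. Let $Q$ be the minimal resolution of its strict transform. Then $C$ is an anticanonical curve on $Q$ with $C^2 = 0$. The plane class and the eight exceptional curves span a sublattice $\Lambda \subset \operatorname{Pic} Q$ of corank one. The class $\alpha \in \Lambda$ cut out by $S'$ satisfies $\alpha^2 = -2$ and $\alpha \cdot C = 0$.

    Let $L$ be the kernel of the restriction $\operatorname{Pic} Q \to \operatorname{Pic} C$. By genericity, $L \cap \Lambda = \Z\alpha$. Hence $L$ has rank at most $2$ and contains no non-zero multiple of $C$. By the Hodge index theorem, $L$ is negative definite. If $L$ has rank $2$, then a non-zero multiple of a ruling of $Q$ restricts into the group generated by $\eta$ and the $p_i$. This happens for only countably many quadrics. For the others, $L = \Z\alpha$.

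    Since $C$ is nef, every component of the divisor cut on $Q$ by $S'$ is either $C$ or disjoint from $C$. Components of the second kind lie in $L$, and so does $\alpha$. Therefore $C$ is not a component. The components are thus $(-2)$-curves in $L$. They are linearly independent, so there are at most two, and they meet at most once. As $\alpha^2 = -2$, they occur with multiplicity one. If $L = \Z\alpha$, there is only one.

    It follows that the quadrics through $C$ define a morphism $S' \to \PP^1$ with generically reduced fibres and smooth general fibre. So $S'$ is smooth in codimension one, which proves the claim.

    By \eqref{eq:chi-eight}, $\chi(\OO_{S'}) = 1$. Since $S'$ is rational, all its singularities have geometric genus $0$. If $d \geqslant 7$, then $S' = \St$. For smaller $d$, we have in addition blown up smooth or double points. The blow-up of a double point is crepant, so these double points are rational too.
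\end{proof}

\begin{proposition}
    \label{prop:dimension}
    For $d \geqslant 7$, the tame surfaces with multiplicities $R_d$ at eight admissible points lie in an irreducible family of dimension $23$. The surfaces constructed in Proposition~\ref{prop:existence} are dense in this family.
\end{proposition}

\begin{proof}
    The ordered octads whose first four points are coplanar form an irreducible variety of dimension $23$. Those arising from generic planes are dense in it. Indeed, they depend on $16 + 7$ parameters, and they determine $C$, since $2\eta \not\sim \sum p_i$.

    Consider the family of surfaces obtained from such an octad and its plane by the sequence of transformations in Proposition~\ref{prop:existence}, whenever it is defined, followed by a projective transformation. This family is irreducible. By the proofs of Propositions~\ref{prop:odd} and~\ref{prop:even}, it contains every surface in the statement.

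    Each step is injective on projective equivalence classes of ordered octads, and the octads have trivial stabilisers. The final octad determines the surface. A generic surface determines the octad up to order, as its set of points of multiplicity at least $3$. So the dimension is $(23 - 15) + 15 = 23$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\noindent
By Proposition~\ref{prop:list}, a tame surface of degree $d \geqslant 300$ that is not of general type falls into one of the four cases. Cones are ruled and monoids are rational. In cases $(3)$ and $(4)$, the eight points are admissible by Lemma~\ref{lem:large-admissible}.

Case $(3)$ is covered by Proposition~\ref{prop:elliptic}. In case $(4)$, Propositions~\ref{prop:odd} and~\ref{prop:even} show that $S$ is a symmetroid with the stated coranks, and that $\lfloor d/2 \rfloor$ transformations take it to a plane. In particular, $\chi(\OO_X) = 1$. Comparing \eqref{eq:chi} with \eqref{eq:chi-eight}, we see that there are no elliptic points and no further points of multiplicity at least $3$. The statements about the family are Propositions~\ref{prop:existence} and~\ref{prop:dimension}.

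Finally, let $S$ be as in case $(3)$, and let $n$ be the total number of triple points of $S$ and elliptic points of $\St$. By \eqref{eq:chi} and \eqref{eq:chi-eight}, $\chi(\OO_X) = d/2 - n$. So $S$ can be rational only if $n = d/2 - 1$. This proves Corollary~\ref{cor:rational}.
\qed

\section{Rational Symmetroids of Any Degree}

\noindent
If $S$ is known to be a symmetroid, the matrix supplies a sharper inequality than \eqref{eq:quadratic}. It leaves room for just one additional type.

\begin{theorem}
    \label{thm:symmetroids}
    Let $S$ be a normal rational symmetroid of degree $d \geqslant 4$ such that $\St$ has at most rational double points. Assume that the corank equals the multiplicity at every point of multiplicity at least $3$. Then one of the following holds:
    \begin{enumerate}
        \item $S$ is a monoid,
        \item the multiplicities greater than $2$ on $S$ are those in $R_d$,
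        \item $d = 7$ and $S$ has five quadruple points.
    \end{enumerate}
\end{theorem}

\begin{proof}
    The symmetric matrices of corank at least $2$ form a Cohen--Macaulay scheme of codimension $3$ and degree $\binom{d + 1}{3}$, defined by the submaximal minors \cite{Kut74, HT84}. Its preimage in $\PP^3$ is supported on the singular locus of $S$. It is therefore finite, of length $\binom{d + 1}{3}$. At a point of corank $c$, the minors vanish to order at least $c - 1$. Hence
    \begin{align*}
        \sum \binom{m_i + 1}{3} \leqslant \binom{d + 1}{3}.
    \end{align*}
    Append entries equal to $2$ to the list of the $m_i$ until equality holds. By \eqref{eq:chi}, we also have $\sum \binom{m_i}{3} = \binom{d - 1}{3}$. For any $t$ and $k = (d + 1 - t)/2$, these two equations give
    \begin{align}
        \label{eq:sym-quadratic}
        \sum m_i(m_i - 1) &= 2(d - 1)^2, \\
        \label{eq:sym-cubic}
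        \sum m_i(m_i - 1)(m_i - k) &= (d - 1)\big((d - 1)t - d + 3\big).
    \end{align}
    Taking $t = -1$ shows that $m_1 > d/2$.

    A normal cone of degree $d$ is irrational, so assume that $m_1 \leqslant d - 2$. Take $t = 2m_1 - d - 1$, so that $0 \leqslant t \leqslant d - 5$. By Lemma~\ref{lem:bezout}, $m_i \leqslant k$ for $i \geqslant 2$. Then \eqref{eq:sym-cubic} gives
    \begin{align*}
        g(t) \coloneqq t\big((d + t)^2 - 1\big) - 4(d - 1)\big((d - 1)t - d + 3\big) \geqslant 0.
    \end{align*}
    The function $g$ is convex for $t \geqslant 0$, with $g(2) = -2(d - 5)(d + 1)$ and $g(d - 3) = 0$. Hence $t \leqslant 1$.

    Put $m \coloneqq k \geqslant 3$. Let $n$ be the number of entries equal to $m$, and let $\rho$ be the sum of $m_i(m_i - 1)$ over the entries less than $m$.

    Suppose that $t = 1$, so that $d = 2m$. Then \eqref{eq:sym-quadratic} and \eqref{eq:sym-cubic} become
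    \begin{gather*}
        \rho = (6 - n)m(m - 1) + (m - 1)(m - 2), \\
        \sum_{m_i < m} m_i(m_i - 1)(m - m_i) = (m - 1)(m - 2).
    \end{gather*}
    The last sum is at least $\rho \geqslant 0$. So $n = 6$, and the only smaller entry is a single $m - 1$. The list is $R_d$.

    Suppose that $t = 0$, so that $d = 2m - 1$. The equations become
    \begin{gather*}
        \rho = (4 - n)m(m - 1) + 4(m - 1)(m - 2), \\
        \sum_{m_i < m} m_i(m_i - 1)(m - m_i) = 4(m - 1)(m - 2).
    \end{gather*}
    So $n \geqslant 4$, and $n = 4$ gives $R_d$ as before. Let $n \geqslant 5$. Then $m \neq 3$, since $\rho \geqslant 0$. By Lemma~\ref{lem:five-points}, $n = 5$ and all other entries are at most $m - 2$. Thus $2\rho \leqslant 4(m - 1)(m - 2)$, where $\rho = (m - 1)(3m - 8)$. This forces $m = 4$.
\end{proof}

\section{Examples}

\noindent
We close by relating the family to the known quartics and by illustrating the other parts of Theorem~\ref{thm:main}.

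\begin{example}
    The list $R_3 = (2, 2, 2, 2, 1, 1, 1, 1)$ describes Cayley's four-nodal cubic with four marked points. The list $R_4 = (3, 2, 2, 2, 2, 2, 2, 1)$ describes a quartic symmetroid with a triple point, six double points and a marked smooth point. Forgetting the marked point leaves $23 - 2 = 21$ parameters. This agrees with the family of quartic symmetroids with a triple point in \cite{Hel17}.
\end{example}

\begin{example}
    Let $q_1$, $q_2$ and $q_3$ be general quadratic forms, and let $f$ be a general ternary form of degree $m$. The surface $\V\big(f(q_1, q_2, q_3)\big)$ has degree $2m$. It has ordinary points of multiplicity $m$ at the eight base points of the net, and it is smooth elsewhere by Bertini's theorem. So case $(3)$ of Theorem~\ref{thm:main} occurs in every even degree.
\end{example}

\begin{example}
    \label{ex:not-tame}
    Let $d \geqslant 6$ be even. Let $a$ and $b$ be general forms in $x_2, x_3$ of degrees $d - 2$ and $d$, and let $g$ be a general form in $x_1, x_2, x_3$ of degree $d/2 - 1$. The surface
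    \begin{align*}
        x_0^2g^2 = x_1^2a + b
    \end{align*}
    is singular only at $[1 : 0 : 0 : 0]$ and $[0 : 1 : 0 : 0]$, where it has multiplicities $d - 2$ and $2$. The substitution $z = x_0g$ makes it birational to a conic bundle over the line with coordinates $[x_2 : x_3]$. It is therefore a normal rational surface that belongs to none of the four cases.
\end{example}

\end{document}
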